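\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ob}{\mathrm{ob}}
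\newcommand{\oo}{\mathfrak{o}}

\title[$\mathbb{E}_\infty$ complex orientations of elliptic cohomology]
{Simultaneous Kummer congruences and $\mathbb{E}_\infty$ complex orientations of elliptic cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining the simultaneous Kummer congruences of N.~Naumann and J.~Sprang with the stable Adams conjecture, we prove that the obstruction to an $\Einf$ complex orientation of $\tmf$ has order exactly $24$. We then decide, for every level structure of odd prime power level, whether the corresponding spectrum of topological modular forms has an $\Einf$ complex orientation. The answer depends only on the orbits of the level group on torsion points.

In particular, there are even elliptic $\Einf$-rings without any $\Einf$ complex orientation. One of them acquires such an orientation after completion at any prime.
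\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ring spectrum with homotopy in even degrees is complex orientable. If it is an $\Einf$-ring $R$, one would like the orientation to be an $\Einf$-map
\[
\MU\longrightarrow R,
\]
since this makes the Thom isomorphisms coherently multiplicative and compatible with power operations. By \cite{CM}, an $\mathbb{E}_2$-map always exists. M.~Ando \cite{Ando} found that power operations impose a norm condition on the coordinate of the formal group, and M.J.~Hopkins and T.~Lawson \cite{HL} developed an obstruction theory which begins with this condition. Existence was proved for Morava $E$-theories of height at most two \cite{Bal} and for those attached to algebraically closed fields \cite{BSY}. The negative results we know of concern special orientations, such as the $p$-typical ones \cite{JN,Atyp}.

For elliptic cohomology, the strongest earlier result we know is due to A.~Senger \cite{Senger}. He shows that Ando's condition is sufficient for even Landweber exact $\Einf$-rings of height at most two. He deduces that the level $n$ elliptic genus refines to an $\Einf$-map $\MU\to\tmf_1(n)$ for all $n\ge2$. This genus is built from a point of order $n$, and without such a point it is not clear that any coordinate meets Ando's condition at every prime. To our knowledge, two questions were thus left open. Does every even $\Einf$-ring have an $\Einf$ complex orientation? Which spectra of topological modular forms with level structure have one?

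We answer the first question in the negative, and the second for all odd prime power levels. Let $N$ be a power of an odd prime $\ell$, let $H\subseteq\GL_2(\ZZ/N)$ be a subgroup, and let $m\geq 1$ be a multiple of $\ell$. Write $\TMF_H[1/m]$ for topological modular forms with $H$-level structure over $\ZZ[1/m]$. Let $d(H)$ be the greatest common divisor of the lengths of the $H$-orbits on the elements of order $\ell$ in $(\ZZ/N)^2$. Theorem~\ref{thm:main} says:
\[
\begin{gathered}
\TMF_H[1/m]\ \text{has an $\Einf$ complex orientation}\\
\Longleftrightarrow\quad \gcd(24,d(H))\ \text{is a unit in }\ZZ[1/m].
\end{gathered}
\]
For instance, the scalars of order three in $\GL_2(\FF_7)$ give an even elliptic $\Einf$-ring with no $\Einf$ complex orientation. The same construction in level $61$ gives a ring which has no such orientation although its rationalization and all of its $p$-completions do (Theorem~\ref{thm:hasse}).

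The number $24$ comes from an integral statement. The existence of an $\Einf$ complex orientation of $R$ is governed by a class
\[
\ob(R)\in[bu,\Sigma gl_1R],
\]
and Theorem~\ref{thm:24} shows that $\ob(\MString)$ and $\ob(\tmf)$ have order exactly $24$. So the $24$-fold sum of every complex vector bundle is $\tmf$-orientable, in a coherently multiplicative way. For the finite orientation order of individual bundles, see \cite{Bauer,BC}.

The proof of Theorem~\ref{thm:24} rests on the idea which Naumann and Sprang \cite{NS} used to count the String orientations of $\mathrm{KO}$ and $\tmf$. In their polynomial bases, obtained from a digit principle, the Kummer congruences become triangular, and each term of a sequence is constrained by only finitely many primes. One can therefore solve the congruences for all primes at once. We use this to produce an integral operation on $bu$ which raises connectivity and multiplies the $J$-homomorphism by $24$. That $K$-theory has many integral stable operations goes back to Adams and Clarke \cite{AC}.

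The non-existence results also use all primes at once. Ando's condition forces the characteristic series of an orientation to satisfy a Hecke relation at each prime, as Ando, Hopkins and Rezk \cite{AHR} found for String orientations of $\tmf$. We exploit these relations in weights one and two, which String orientations do not see.

The paper is arranged as follows. Section~\ref{sec:arith} is purely arithmetic. It constructs the required sequence of moments in Section~\ref{sec:moments} and studies the Hecke relations in Sections \ref{sec:hecke} to \ref{sec:two}. Sections \ref{sec:ob} and \ref{sec:order} introduce the obstruction class and compute its order for $\tmf$. Section~\ref{sec:ando} derives the Hecke relations, Section~\ref{sec:level} proves the classification, and Section~\ref{sec:ex} gives the counterexamples.

\section{The arithmetic of simultaneous congruences and Hecke relations}\label{sec:arith}

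\subsection{A sequence of total mass $24$}\label{sec:moments}

For a prime $p$ and an integer $k\ge0$ put
\[
w_p(k):=\sum_{i\ge1}\left\lfloor \frac{k}{\varphi(p^i)}\right\rfloor ,
\]
where $\varphi$ is Euler's function. This is non-decreasing in $k$, and it vanishes for $p>k+1$. We recall the polynomial bases of Naumann and Sprang.

\begin{prop}[{\cite[Section 2.3]{NS}}]\label{prop:basis}
For every prime $p$ there are monic polynomials $F^{(p)}_k\in\ZZ[X]$ of degree $k$, for $k\ge0$, such that the functions $p^{-w_p(k)}F_k^{(p)}$ form an orthonormal basis of the Banach space of continuous maps $\ZZ_p^*\to\QQ_p$.
\end{prop}

In \cite{NS}, one writes $k=a_0+\sum_{j\ge1}a_j\varphi(p^j)$ with $0\le a_0\le p-2$ and $0\le a_j\le p-1$. The $k$-th basis vector is then a monic integral polynomial divided by $\prod_j((p^j)!)^{a_j}$. This denominator has valuation $\sum_j a_j(p^j-1)/(p-1)=w_p(k)$, so our normalization differs from theirs by a unit.

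\begin{prop}\label{prop:seq}
There is a sequence of integers $(q_k)_{k\ge0}$ with
\[
q_0=24,\qquad q_1=q_2=0,
\]
such that for every prime $p$ there is a $\ZZ_p$-valued measure $\mu_p$ on $\ZZ_p^*$ with $\int x^k\,d\mu_p(x)=q_k$ for all $k\ge0$.
\end{prop}

\begin{proof}
Given a sequence of integers $(q_k)$, let $\lambda\colon\ZZ[X]\to\ZZ$ be the linear form with $\lambda(X^k)=q_k$. Suppose that
\begin{equation}\label{eq:kummer}
\lambda(F_k^{(p)})\equiv0 \mod p^{w_p(k)}
\end{equation}
for all $k$. By Proposition~\ref{prop:basis}, there is a $\ZZ_p$-valued measure which agrees with $\lambda$ on every $F_k^{(p)}$, and hence on all polynomials. It therefore suffices to arrange \eqref{eq:kummer} for all $k$ and $p$.

For $k\le2$ we have $\lambda(F_k^{(p)})=24F_k^{(p)}(0)$, and $\prod_p p^{w_p(2)}=2^3\cdot3$. So \eqref{eq:kummer} holds in this range. Now let $k>2$ and suppose that $q_0,\dots,q_{k-1}$ have been chosen. As $F_k^{(p)}$ is monic, \eqref{eq:kummer} prescribes the class of $q_k$ modulo $p^{w_p(k)}$. This is a condition only for the finitely many primes $p\le k+1$, and the Chinese remainder theorem provides $q_k$.
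\end{proof}

\subsection{Modular forms and the Hecke relations}\label{sec:hecke}

Fix an odd prime $\ell$ and a multiple $m\geq1$ of $\ell$. Put
\[
V:=\FF_\ell^2,\qquad \zeta:=e^{2\pi i/\ell},\qquad \oo:=\ZZ[1/m,\zeta].
\]
Let $Y$ be the affine scheme over $\ZZ[1/m]$ which classifies elliptic curves $E$ with an isomorphism $\alpha\colon V\to E[\ell]$. The group $\GL(V)$ acts on $Y$ by $\alpha\mapsto\alpha\circ h$. The curve $Y_\CC$ has $\ell-1$ components, distinguished by the Weil pairing.

By a \emph{form of weight $k$} we mean an algebraic section over $Y_\CC$ of the $k$-th power of the Hodge bundle, so poles at the cusps are allowed. We view a form as a function $f(E,\alpha,\omega)$, where $\omega$ is a non-zero invariant differential, with $f(E,\alpha,c\omega)=c^{-k}f(E,\alpha,\omega)$. The automorphism $-1$ of $E$ gives
\begin{equation}\label{eq:parity}
f(E,-\alpha,\omega)=(-1)^kf(E,\alpha,\omega).
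\end{equation}
For a finite subgroup $C\subseteq E$, let $\pi_C\colon E\to E/C$ be the projection, and define $\omega_C$ by $\pi_C^*\omega_C=\omega$.

\begin{defin}\label{def:hecke}
A form $f$ of weight $k$ \emph{satisfies the Hecke relations} if for every prime $p\nmid m$
\begin{equation}\label{eq:hecke}
\sum_{|C|=p}f(E/C,\pi_C\alpha,\omega_C)=p\,f(E,\alpha,\omega)+p^kf(E,p\alpha,\omega).
\end{equation}
\end{defin}

Consider the Tate curve $\mathbb{G}_m/q^{\ZZ}$ over $\oo((t))$, where $q=t^\ell$, with the differential $du/u$. Each basis $(a,b)$ of the dual space $V^\vee$ gives a level structure
\[
\alpha_{a,b}(v):=\zeta^{a(v)}t^{b(v)}.
\]
The value of $f$ on it is a Laurent series $\sum_n c_n(a,b)t^n$. We call these series the \emph{expansions} of $f$. They cover all cusps of $Y_\CC$. For $s\in\FF_\ell^*$, define commuting operators on functions of $(a,b)$ by
\[
(A_sc)(a,b):=c(sa,b),\qquad (B_sc)(a,b):=c(a,sb).
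\]

\begin{lem}\label{lem:const}
Let $f$ be a form of weight $k$ which satisfies the Hecke relations. Then $c_n=0$ for $n<0$, and
\[
(1-p^{k-1}A_p)(1-B_p)\,c_0=0\qquad\text{for all primes }p\nmid m.
\]
\end{lem}

\begin{proof}
We evaluate \eqref{eq:hecke} on the Tate curve. For $C=\mu_p$, the isogeny is $u\mapsto u^p$ and the quotient has parameter $t^p$. The level structure becomes $\alpha_{pa,b}$, and $\omega_C=p^{-1}du/u$. The other $p$ quotients have as parameters the $p$-th roots of $t$. For these the isogeny is induced by the identity of $\mathbb{G}_m$, the level structure becomes $\alpha_{a,pb}$, and $\omega_C=du/u$. Comparing coefficients of $t^n$ and dividing by $p$ gives
\begin{equation}\label{eq:coeff}
p^{k-1}A_pc_{n/p}+B_pc_{pn}=c_n+p^{k-1}A_pB_pc_n,
\end{equation}
where $c_{n/p}=0$ if $p\nmid n$.

If the smallest index $n_0$ with $c_{n_0}\ne0$ were negative, then \eqref{eq:coeff} for $n=pn_0$ would give $A_pc_{n_0}=0$, a contradiction. The second claim is \eqref{eq:coeff} for $n=0$.
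\end{proof}

\subsection{Weight one and the prime $2$}\label{sec:one}

\begin{prop}\label{prop:one}
Assume $2\nmid m$, and let $H\subseteq\GL(V)$ be a subgroup. Suppose that an $H$-invariant form $f$ of weight one satisfies the Hecke relations and has all its expansions in $\frac12+\oo((t))$. Then $H$ has an orbit of odd length on $V\setminus\{0\}$.
\end{prop}

\begin{proof}
Since $\frac12\notin\oo$, we have $c_0(a,b)\ne0$ for all $(a,b)$. In particular $f\ne0$, so $-1\notin H$ by \eqref{eq:parity}.

Suppose that all orbits have even length, and let $S$ be a Sylow $2$-subgroup of $H$. Then $S$ fixes no non-zero vector. The only involution in $\SL(V)$ is $-1$, so the determinant embeds $S$ into $\FF_\ell^*$. Hence $S$ is cyclic, say with generator $h\neq1$. The involution in $S$ has eigenvalues $1$ and $-1$, and $h$ preserves its two eigenlines. So there is a basis $(a,b)$ of $V^\vee$ with
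\[
a\circ h=\lambda a,\qquad b\circ h=\mu b .
\]
Both $\lambda$ and $\mu$ have $2$-power order, and neither equals $1$. Thus $-1$ is a power of each of them.

Expand the non-zero function $(s,s')\mapsto c_0(sa,s'b)$ in characters of $\FF_\ell^*\times\FF_\ell^*$, and let $(\chi,\psi)$ be a character which occurs. Invariance under $h$, equation \eqref{eq:parity} and Lemma~\ref{lem:const} give, respectively,
\[
\chi(\lambda)\psi(\mu)=1,\qquad \chi(-1)\psi(-1)=-1,\qquad (1-\chi(p))(1-\psi(p))=0,
\]
the last for all primes $p\nmid m$. By Dirichlet's theorem, $\FF_\ell^*$ is the union of $\ker\chi$ and $\ker\psi$. A group is not the union of two proper subgroups, so by symmetry we may assume $\chi=1$. The first equation then gives $\psi(\mu)=1$, and hence $\psi(-1)=1$. This contradicts the second equation.
\end{proof}

\subsection{Weight two and the prime $3$}\label{sec:two}

Throughout this subsection we assume $3\nmid m$, so that $\ell\ge5$, and we put $\oo_3:=\ZZ_{(3)}[\zeta]$. Let $\mathcal{H}$ be the complex vector space of forms of weight two which satisfy the Hecke relations.

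\begin{lem}\label{lem:dim}
We have $\dim\mathcal{H}\le\frac{\ell^2-1}{2}-1$.
\end{lem}

\begin{proof}
Let $f\in\mathcal{H}$. The operator $1-pA_p$ is invertible because $A_p$ has finite order. So Lemma~\ref{lem:const} and Dirichlet's theorem show that $B_sc_0=c_0$ for all $s\in\FF_\ell^*$. The substitution $t\mapsto\zeta t$ shows that $c_0(a+b,b)=c_0(a,b)$. Hence $c_0(a,b)$ depends only on the vector $v$ defined by $a(v)=1$ and $b(v)=0$. By \eqref{eq:parity} it is an even function of $v$.

The cusps of a fixed component of $Y_\CC$ correspond to the pairs $\pm v$, and all have width $\ell$. On this component, $f$ defines a differential with at most simple poles at the cusps, so the residue theorem gives $\sum_{v\ne0}c_0(v)=0$. Thus $c_0$ lies in a space of dimension $\frac{\ell^2-1}{2}-1$.

It remains to show that $c_0=0$ implies $f=0$. In this case $f$ is a cusp form. The function
\[
\Phi(\CC/\Lambda,\alpha):=|f(\CC/\Lambda,\alpha,dz)|\cdot\mathrm{covol}(\Lambda)
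\]
on $Y(\CC)$ is continuous and tends to zero at the cusps, so it has a maximum. Choose a prime $p\equiv1 \bmod \ell$ with $p\nmid m$. By \eqref{eq:hecke}, the value of $\Phi$ at any point is at most the average of its values at the $p+1$ quotients by subgroups of order $p$. The set on which $\Phi$ is maximal is therefore stable under passing to these quotients. The quotients $\tau\mapsto p\tau\mapsto p^2\tau\mapsto\cdots$ approach the cusps, so the maximum is zero.
\end{proof}

For an even function $n\colon V\setminus\{0\}\to\CC$, define a form of weight two by means of the Weierstrass function:
\[
\wp_n(\CC/\Lambda,\alpha,dz):=\frac12\sum_{v\ne0}n(v)\,\wp(\alpha(v);\Lambda).
\]
From the classical formula \cite[Chapter I, Section 6]{Sil}
\[
\wp=\frac1{12}+\sum_{i\in\ZZ}\frac{q^iu}{(1-q^iu)^2}-2\sum_{i\ge1}\frac{q^i}{(1-q^i)^2}
\]
we read off the first two coefficients of the expansions of $\wp_n$:
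\begin{align}
c_0(a,b)&=\frac1{24}\sum_{v\ne0}n(v)+\frac12\sum_{v\ne0,\ b(v)=0}n(v)\frac{\zeta^{a(v)}}{(1-\zeta^{a(v)})^2},\label{eq:c0}\\
c_1(a,b)&=\sum_{b(v)=1}n(v)\,\zeta^{a(v)}.\label{eq:c1}
\end{align}
The next lemma recovers $n$ from these coefficients, much as one does for Siegel units \cite{KL}.

\begin{lem}\label{lem:wp}
\begin{enumerate}
\item If all $c_1(a,b)$ in \eqref{eq:c1} lie in an $\oo_3$-submodule $M\subseteq\CC$, then $n(v)-n(w)\in M$ for all non-zero $v$ and $w$.
\item The map $n\mapsto\wp_n$ has image $\mathcal{H}$, and its kernel consists of the constant functions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $v$ and $w$ are linearly independent, choose $(a,b)$ with $b(v)=b(w)=1$. Fourier inversion on the affine line $b=1$ gives
\[
n(v)-n(w)=\frac1\ell\sum_{s\in\FF_\ell^*}\bigl(\zeta^{-sa(v)}-\zeta^{-sa(w)}\bigr)\,c_1(sa,b)\in M.
\]
If $v$ and $w$ are dependent, compare both with a vector outside their span.

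(b) Let $\Lambda'$ run through the $p+1$ lattices which contain $\Lambda$ with index $p$. A point of $\Lambda$ lies in all of them, and every other point of $p^{-1}\Lambda$ lies in exactly one. The defining series of $\wp$ therefore gives
\[
\sum_{\Lambda'}\wp(z;\Lambda')=p\,\wp(z;\Lambda)+\wp(z;p^{-1}\Lambda)=p\,\wp(z;\Lambda)+p^2\wp(pz;\Lambda).
\]
Hence $\wp_n\in\mathcal{H}$. By (a) with $M=0$, the kernel is contained in the constants. The even functions form a space of dimension $\frac{\ell^2-1}{2}$, so both claims follow from Lemma~\ref{lem:dim}.
\end{proof}

\begin{prop}\label{prop:two}
Let $H\subseteq\GL(V)$ be a subgroup. Suppose that an $H$-invariant form $f\in\mathcal{H}$ has all its expansions in $\frac1{24}+\oo_3((t))$. Then $H$ has an orbit of length prime to $3$ on $V\setminus\{0\}$.
\end{prop}

\begin{proof}
Write $f=\wp_n$ by Lemma~\ref{lem:wp}(b). Averaging over $H$, we may assume that $n$ is $H$-invariant. After subtracting a constant, Lemma~\ref{lem:wp}(a) allows us to assume that $n$ takes values in $\oo_3$. The elements $2$ and $1-\zeta^i$, for $i\in\FF_\ell^*$, are units in $\oo_3$. So \eqref{eq:c0} yields
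\[
\sum_{v\ne0}n(v)\equiv1 \mod 3\oo_3 .
\]
If all orbit lengths were divisible by $3$, the left hand side would lie in $3\oo_3$.
\end{proof}

\section{Topological applications}

\subsection{The obstruction class}\label{sec:ob}

Write $bu=\tau_{\ge2}\KU$ and $bu\langle 2i\rangle=\tau_{\ge 2i}\KU$. Let $j\colon bu\to\Sigma gl_1\Sph$ be the complex $J$-homomorphism.

\begin{defin}
For an $\Einf$-ring $R$, let $\ob(R)\in[bu,\Sigma gl_1R]$ be the composite of $j$ with the map induced by the unit of $R$.
\end{defin}

This class is natural in $R$. We use the universal property of Thom spectra \cite{ABGHR}: for a map from a connected spectrum $b$ to $\Sigma gl_1\Sph$, the Thom spectrum admits an $\Einf$-map to $R$ if and only if the composite $b\to\Sigma gl_1R$ is null. In particular, $R$ has an $\Einf$ complex orientation if and only if $\ob(R)=0$.

\begin{lem}\label{lem:invert}
If a prime $p$ is invertible in $\pi_0R$, then $[bu,\Sigma gl_1R]$ is a $\ZZ[1/p]$-module.
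\end{lem}

\begin{proof}
Since $bu$ is $2$-connective, we may replace the target by $\tau_{\ge2}\Sigma gl_1R$. The homotopy groups of this spectrum are the groups $\pi_iR$ with $i\ge1$, so multiplication by $p$ is an equivalence on it.
\end{proof}

\begin{lem}\label{lem:transfer}
Let a finite group $H$ act on an $\Einf$-ring $R$, and let $K\subseteq H$ be a subgroup of index prime to $p$. Then the restriction map
\[
\mathrm{res}\colon[bu,\Sigma gl_1(R^{hH})]\longrightarrow[bu,\Sigma gl_1(R^{hK})]
\]
is injective on elements of $p$-power order.
\end{lem}

\begin{proof}
As a functor to connective spectra, $gl_1$ preserves limits. So the source equals $[\Sigma^{-1}bu,(gl_1R)^{hH}]$, and likewise for the target. The source is thus a module over the stable cohomotopy ring $\pi^0(BH_+)$. There is a transfer map in the opposite direction, and $\mathrm{tr}\circ\mathrm{res}$ is multiplication by an element $e\in\pi^0(BH_+)$ of augmentation $[H:K]$.

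Suppose that $p^ry=0$ and $\mathrm{res}(y)=0$. Choose integers $c$ and $c'$ with $c[H:K]+c'p^r=1$. Then $ce+c'p^r$ annihilates $y$. This element has augmentation one, so it is a unit because $BH$ is connected. Hence $y=0$.
\end{proof}

\subsection{The order of the obstruction for tmf}\label{sec:order}

We need the complex stable Adams conjecture. It was announced by Friedlander \cite{Fr}, and Bhattacharya and Kitchloo gave a correction and a new proof. We use only its restriction to $bu$.

\begin{thm}[\cite{BK}]\label{thm:adams}
Let $p$ and $c$ be distinct primes. Then $j\circ\psi^c$ and $j$ are homotopic as maps of spectra $bu^\wedge_p\to(\tau_{\ge2}\Sigma gl_1\Sph)^\wedge_p$.
\end{thm}

\begin{prop}\label{prop:theta}
There is a map of spectra $\theta\colon bu\to bu$ which factors through $bu\langle6\rangle$ and satisfies $j\circ\theta\simeq24\cdot j$.
\end{prop}

\begin{proof}
Take $(q_k)$ and $\mu_p$ as in Proposition~\ref{prop:seq}. The Adams operations identify the algebra of measures $\ZZ_p[[\ZZ_p^*]]$ with $[\KU^\wedge_p,\KU^\wedge_p]$, and a measure acts on $\pi_{2k}$ by its $k$-th moment; see \cite[Section 9]{AHR}. Passing to connective covers, $\mu_p$ gives a self-map $\theta_p$ of $bu^\wedge_p$ which multiplies $\pi_{2k}$ by $q_k$.

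The integers $q_k$ do not depend on $p$, so they also define a self-map of $bu_\QQ$. Maps into a rational spectrum are determined up to homotopy by their effect on homotopy groups. Hence the two resulting maps $bu\to(\prod_pbu^\wedge_p)_\QQ$ are homotopic. The arithmetic square now gives a map $\theta\colon bu\to bu$ with $p$-completions $\theta_p$.

Since $q_1=0$, the composite of $\theta$ with $bu\to\Sigma^2H\ZZ$ is null, and $\theta$ lifts to $bu\langle4\rangle$. The obstruction to lifting further lies in $H^4(bu;\ZZ)$. This group is torsion-free, because $H_3(bu;\ZZ)=H_1(ku;\ZZ)=0$. The obstruction is therefore detected on $\pi_4bu\otimes\QQ$, where it vanishes because $q_2=0$. So $\theta$ factors through $bu\langle6\rangle$.

The spectrum $\tau_{\ge2}\Sigma gl_1\Sph$ has finite homotopy groups, so it is the product of its $p$-completions. We may thus compare $j\circ\theta$ and $24\cdot j$ one prime at a time. Choose finitely many primes $c\ne p$ which generate $\ZZ_p^*$ topologically. The elements $[c]-1$ generate the augmentation ideal of $\ZZ_p[[\ZZ_p^*]]$, and $\mu_p-24$ lies in this ideal because $q_0=24$. Hence
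\[
\theta_p-24=\sum_c(\psi^c-1)\circ\nu_c
\]
for suitable self-maps $\nu_c$ of $bu^\wedge_p$. By Theorem~\ref{thm:adams}, composition with $j$ kills the right hand side.
\end{proof}

\begin{thm}\label{thm:24}
The classes $\ob(\MU\langle6\rangle)$, $\ob(\MString)$ and $\ob(\tmf)$ all have order exactly $24$. In particular, $24\cdot\ob(R)=0$ for every $\Einf$-algebra $R$ over $\tmf$.
\end{thm}

\begin{proof}
The restriction of $\ob(\MU\langle6\rangle)$ to $bu\langle6\rangle$ is null, by the universal property applied to the identity of $\MU\langle6\rangle$. So Proposition~\ref{prop:theta} gives
\[
24\cdot\ob(\MU\langle6\rangle)=\ob(\MU\langle6\rangle)\circ\theta=0 .
\]
There are $\Einf$-maps $\MU\langle6\rangle\to\MString\to\tmf$, the second being the String orientation of \cite{AHR}. Hence $24$ annihilates all three classes, and it remains to bound the order of $\ob(\tmf)$ from below. The map $j$ sends $\pi_4bu$ onto $\pi_3\Sph\cong\ZZ/24$, and the unit $\pi_3\Sph\to\pi_3\tmf$ is an isomorphism \cite{TMF}. So the map induced by $\ob(\tmf)$ on $\pi_4$ already has order $24$.
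\end{proof}

Together with Lemma~\ref{lem:invert}, this gives:

\begin{cor}
There is an $\Einf$-map $\MU\to\MString[1/6]$. Consequently every $\Einf$-algebra over $\tmf[1/6]$ has an $\Einf$ complex orientation.
\end{cor}

\subsection{Ando's condition and the Hecke relations}\label{sec:ando}

Let $\mathcal{O}^{\mathrm{top}}$ be the Goerss--Hopkins--Miller sheaf of $\Einf$-rings on the \'etale site of the moduli stack of elliptic curves \cite[Chapter 12]{TMF}. With the notation of Section~\ref{sec:hecke}, put $\TMF(\ell)[1/m]:=\mathcal{O}^{\mathrm{top}}(Y)$.

A complex orientation of this spectrum assigns a coordinate $x=x(E,\alpha,\omega)$ on the formal group $\widehat E$ to each triple $(E,\alpha,\omega)$ over a $\ZZ[1/m]$-algebra, where $\omega$ generates the invariant differentials. The coordinate satisfies $dx=\omega$ at the origin, commutes with base change, and is multiplied by $c$ when $\omega$ is. Over a $\QQ$-algebra, let $z=\int\omega$ be the formal logarithm and write
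\begin{equation}\label{eq:char}
x=z\cdot\exp\Bigl(\sum_{k\ge1}g_k(E,\alpha,\omega)z^k\Bigr).
\end{equation}
Then $g_k$ is a form of weight $k$ defined over $\QQ$.

\begin{lem}\label{lem:integral}
For any complex orientation, the expansions of $g_1$ lie in $\frac12+\oo((t))$, and those of $g_2$ lie in $\frac1{24}+\oo[\frac12]((t))$.
\end{lem}

\begin{proof}
The formal group of the Tate curve is $\widehat{\mathbb{G}}_m$, with coordinate $y=u-1=e^z-1$. So $x=y+ry^2+sy^3+\cdots$ with $r,s\in\oo((t))$. Since $\log(y/z)=z/2+z^2/24+\cdots$, we find
\[
g_1=\frac12+r,\qquad g_2=\frac1{24}+\frac{r-r^2}{2}+s. \qedhere
\]
\end{proof}

We recall the necessary condition which power operations impose on an orientation.

\begin{thm}[{\cite{Ando}, \cite[Sections 6 and 12]{AHS}; see also \cite{Zhu}}]\label{thm:ando}
Let $\mathsf{E}$ be the Morava $E$-theory of a formal group $\Gamma$ of finite height over $\overline{\FF}_p$, with universal deformation $G$. Let $x$ be the coordinate on $G$ given by an $H_\infty$-map $\MU\to\mathsf{E}$ and a generator of $\pi_2\mathsf{E}$.

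Let $D$ be a discrete valuation ring finite over $W(\overline{\FF}_p)$, let $i\colon\pi_0\mathsf{E}\to D$ be a local $W(\overline{\FF}_p)$-algebra map, and let $C$ be a group of $D$-points of $i^*G$ of order $p^r$. Let $\psi_C\colon\pi_0\mathsf{E}\to D$ classify $i^*G/C$ as a deformation of the $r$-th Frobenius twist of $\Gamma$. Then there is a non-zero constant $\kappa$ with
\[
(\psi_C^*x)(\pi_C(P))=\kappa\prod_{c\in C}(i^*x)(P+c).
\]
\end{thm}

\begin{prop}\label{prop:hecke}
If the orientation $\MU\to\TMF(\ell)[1/m]$ is an $H_\infty$-map, for example an $\Einf$-map, then every $g_k$ satisfies the Hecke relations.
\end{prop}

\begin{proof}
Fix a prime $p\nmid m$. Let $(E,\alpha,\omega)$ be defined over a ring $D$ as above. Assume that $E$ has supersingular reduction and that all its $p$-torsion points are defined over $D$. These points then lie in $\widehat E$.

The reduction of $(E,\alpha)$ is a point of $Y(\overline{\FF}_p)$. By the construction of $\mathcal{O}^{\mathrm{top}}$, there is an $\Einf$-map from $\TMF(\ell)[1/m]$ to the Morava $E$-theory $\mathsf{E}$ of this point, which induces the map to the completed local ring on $\pi_0$. For a subgroup $C\subseteq E[p]$, the isogeny $\pi_C$ reduces to a power of Frobenius, and this carries the reduction of $\alpha$ to its Frobenius twist. By the Serre--Tate theorem, the composite
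\[
\pi_0\TMF(\ell)[1/m]\longrightarrow\pi_0\mathsf{E}\xrightarrow{\ \psi_C\ }D
\]
therefore classifies $(E/C,\pi_C\alpha)$.

Now pass to the fraction field of $D$, and put $x_C:=x(E/C,\pi_C\alpha,\omega_C)\circ\pi_C$. Changing a differential only rescales the coordinate. So by Theorem~\ref{thm:ando}, $x_C(P)$ is a non-zero constant multiple of $\prod_{c\in C}x(P+c)$. Each non-zero point of $E[p]$ lies in exactly one of the $p+1$ subgroups of order $p$. Hence
\[
\prod_{|C|=p}x_C=\kappa'\cdot x^p\cdot x_{E[p]}
\]
for a non-zero constant $\kappa'$.

We expand this identity by \eqref{eq:char}, divide by $z^{p+1}$, and take logarithms. Multiplication by $p$ identifies the quotient triple for $C=E[p]$ with $(E,p\alpha,\omega/p)$, on which $g_k$ has the value $p^kg_k(E,p\alpha,\omega)$. The coefficient of $z^k$ thus gives \eqref{eq:hecke} for $g_k$ at $(E,\alpha,\omega)$.

Both sides of \eqref{eq:hecke} are algebraic sections over $Y_\QQ$. Every geometric component of $Y$ in characteristic $p$ maps onto the $j$-line, and so contains a supersingular point. Since $Y$ is smooth, each geometric component in characteristic zero contains infinitely many points of the kind just considered. Hence \eqref{eq:hecke} holds identically.
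\end{proof}

\subsection{Topological modular forms with level structure}\label{sec:level}

Let $N$ be a power of the odd prime $\ell$, and let $Y(N)$ classify full level $N$ structures over $\ZZ[1/m]$. For a subgroup $H\subseteq\GL_2(\ZZ/N)$ put
\[
\TMF_H[1/m]:=\mathcal{O}^{\mathrm{top}}\bigl([Y(N)/H]\bigr)=\mathcal{O}^{\mathrm{top}}(Y(N))^{hH}.
\]
This is an $\Einf$-algebra over $\tmf$. The group $H$ acts on the $\ell$-torsion $V$ of $(\ZZ/N)^2$ through its reduction $\overline H\subseteq\GL(V)$. Recall that $d(H)$ is the greatest common divisor of the orbit lengths on $V\setminus\{0\}$.

Let $\TMF_1(n)$ be the value of $\mathcal{O}^{\mathrm{top}}$ on the stack over $\ZZ[1/n]$ of elliptic curves with a point of exact order $n$. Our last input is the following.

\begin{thm}[Senger \cite{Senger}]\label{thm:senger}
For every $n\ge2$ there is an $\Einf$-map $\MU\to\tmf_1(n)$, and hence an $\Einf$-map $\MU\to\TMF_1(n)$.
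\end{thm}

\begin{thm}\label{thm:main}
The order of $\ob(\TMF_H[1/m])$ divides $24$. A prime $p\in\{2,3\}$ divides this order if and only if $p\mid d(H)$ and $p\nmid m$.

In particular, $\TMF_H[1/m]$ has an $\Einf$ complex orientation if and only if $\gcd(24,d(H))$ is a unit in $\ZZ[1/m]$.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:24}. The class is therefore the sum of a $2$-primary and a $3$-primary part. By Lemma~\ref{lem:invert}, the $p$-primary part vanishes if $p\mid m$. So let $p\in\{2,3\}$ with $p\nmid m$, and note that $p\ne\ell$.

Suppose that $p\nmid d(H)$. Then some $v\in V\setminus\{0\}$ has a stabilizer $K\subseteq H$ of index prime to $p$. The point $\alpha(v)$ makes $\TMF_K[1/m]$ an $\Einf$-algebra over $\TMF_1(\ell)$, so its obstruction class is zero by Theorem~\ref{thm:senger}. By Lemma~\ref{lem:transfer}, the $p$-primary part of $\ob(\TMF_H[1/m])$ vanishes.

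Conversely, suppose that this $p$-primary part vanishes. Let $H'$ be the full preimage of $\overline H$ in $\GL_2(\ZZ/N)$. Then $[H':H]$ is a power of $\ell$, and $\TMF_{H'}[1/m]=\TMF_{\overline H}[1/m]$. By Lemma~\ref{lem:transfer}, the $p$-primary part of $\ob(\TMF_{\overline H}[1/m])$ vanishes too. Replace $m$ by $6m/p$, which is still prime to $p$. By Lemma~\ref{lem:invert} the whole class now vanishes, and we obtain $\Einf$-maps
\[
\MU\longrightarrow\TMF_{\overline H}[1/m]\longrightarrow\TMF(\ell)[1/m].
\]
The forms $g_1$ and $g_2$ of the composite orientation are $\overline H$-invariant. They satisfy the Hecke relations by Proposition~\ref{prop:hecke}, and their expansions are as in Lemma~\ref{lem:integral}. Apply Proposition~\ref{prop:one} to $g_1$ if $p=2$, and Proposition~\ref{prop:two} to $g_2$ if $p=3$. In both cases $\overline H$ has an orbit of length prime to $p$, so $p\nmid d(H)$.
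\end{proof}

\begin{exmpl}
For a Borel subgroup of $\GL_2(\FF_\ell)$ the orbit lengths are $\ell-1$ and $\ell^2-\ell$. Hence $\TMF_0(\ell)[1/2]$ has an $\Einf$ complex orientation if and only if $\ell\not\equiv1\bmod3$.

A non-split Cartan subgroup acts transitively on $V\setminus\{0\}$. For $\ell\ge5$, its spectrum therefore has an $\Einf$ complex orientation if and only if $6\mid m$.
\end{exmpl}

\begin{rem}
We do not determine the exact power of $2$ in the order of the obstruction. For level structures outside Theorem~\ref{thm:main}, such as levels with several prime factors, the bound $24$ and the sufficiency argument remain valid. We make no claim about necessity in those cases.
\end{rem}

\subsection{Even rings without an orientation}\label{sec:ex}

Suppose that $H\subseteq\GL_2(\FF_\ell)$ meets $\SL_2(\FF_\ell)$ trivially, and take $m=\ell$. Automorphisms of an elliptic curve preserve the Weil pairing, so $H$ acts freely on $Y$. The quotient is then an affine scheme. Hence $\TMF_H[1/\ell]$ is an even, weakly periodic, Landweber exact elliptic spectrum. In particular, it is complex orientable.

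\begin{cor}\label{cor:even}
There are even elliptic $\Einf$-rings which admit no $\Einf$ complex orientation, and not even an $H_\infty$ complex orientation. Examples are the spectra $\TMF_H[1/\ell]$ for
\[
\ell=5,\ H=\left\langle\begin{pmatrix}-1&0\\0&2\end{pmatrix}\right\rangle
\qquad\text{and}\qquad
\ell=7,\ H=\left\langle\begin{pmatrix}2&0\\0&2\end{pmatrix}\right\rangle .
\]
\end{cor}

\begin{proof}
The determinant is injective on both groups, and $d(H)$ equals $2$ and $3$, respectively. An $H_\infty$ orientation would give $H$-invariant forms $g_1$ and $g_2$ as in Lemma~\ref{lem:integral} and Proposition~\ref{prop:hecke}. This contradicts Proposition~\ref{prop:one} in the first case and Proposition~\ref{prop:two} in the second.
\end{proof}

Finally, the obstruction can be invisible at each individual prime.

\begin{thm}\label{thm:hasse}
Let $H\subseteq\GL_2(\FF_{61})$ be the group of scalar matrices of order dividing three, and put $R:=\TMF_H[1/61]$. Then $R$ is an even elliptic $\Einf$-ring with the following properties.
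\begin{enumerate}
\item The rationalization of $R$ and all completions $R^\wedge_p$ have $\Einf$ complex orientations.
\item The ring $R$ itself has no $\Einf$ complex orientation.
\end{enumerate}
\end{thm}

\begin{proof}
The determinant is injective on $H$, so $R$ is even. All orbits have length three, so $\ob(R)$ has order three by Theorem~\ref{thm:main}. This proves (b). By Lemma~\ref{lem:invert}, it also proves (a) for the rationalization and for all $p\ne3$.

Put $R':=\TMF(61)[1/61]$, so that $R^\wedge_3=((R')^\wedge_3)^{hH}$. The Weil pairing gives a ring map $\ZZ[\zeta]\to\pi_0R'$, and $H$ acts on $\zeta$ through the determinant. Let $F$ be the cubic subfield of $\QQ(\zeta)$. An element of order three in $\FF_{61}^*$ is not a cube, because $9\nmid60$. So $H$ maps isomorphically onto $\mathrm{Gal}(F/\QQ)$. On the other hand $3^5\equiv-1\bmod61$, so $3$ has order ten in $\FF_{61}^*$ and is a cube. Hence $3$ splits completely in $F$, and $\mathcal{O}_F\otimes\ZZ_3\cong\ZZ_3^3$.

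The three primitive idempotents of this ring split $(R')^\wedge_3$ into a product of three $\Einf$-rings, which $H$ permutes freely. The homotopy fixed points $R^\wedge_3$ are therefore equivalent to any one of the factors. Each factor is an $\Einf$-algebra over $R'$, and hence over $\TMF_1(61)$. It has an $\Einf$ complex orientation by Theorem~\ref{thm:senger}.
\end{proof}

\begin{thebibliography}{ABGHR}

\bibitem[AC]{AC} J.F.~Adams and F.W.~Clarke, \emph{Stable operations on complex $K$-theory}, Illinois J. Math. \textbf{21} (1977).

\bibitem[And]{Ando} M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. \textbf{79} (1995).

\bibitem[ABGHR]{ABGHR} M.~Ando, A.J.~Blumberg, D.~Gepner, M.J.~Hopkins and C.~Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. \textbf{7} (2014).

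\bibitem[AHR]{AHR} M.~Ando, M.J.~Hopkins and C.~Rezk, \emph{Multiplicative orientations of KO-theory and of the spectrum of topological modular forms}, preprint (2010).

\bibitem[AHS]{AHS} M.~Ando, M.J.~Hopkins and N.P.~Strickland, \emph{The sigma orientation is an $H_\infty$ map}, Amer. J. Math. \textbf{126} (2004).

\bibitem[Aty]{Atyp} \emph{Highly structured complex orientations are atypically $p$-typical}, arXiv:2612.10553 (2026).

\bibitem[Bal]{Bal} W.~Balderrama, \emph{Algebraic theories of power operations}, J. Topol. \textbf{16} (2023).

\bibitem[Bau]{Bauer} T.~Bauer, \emph{Elliptic cohomology and projective spaces -- a computation}, preprint.

\bibitem[BC]{BC} P.~Bhattacharya and H.~Chatham, \emph{On the EO-orientability of vector bundles}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[BK]{BK} P.~Bhattacharya and N.~Kitchloo, \emph{The stable Adams conjecture and higher associative structures on Moore spectra}, Ann. of Math. \textbf{195} (2022).

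\bibitem[BSY]{BSY} R.~Burklund, T.M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[CM]{CM} S.G.~Chadwick and M.A.~Mandell, \emph{$E_n$ genera}, Geom. Topol. \textbf{19} (2015).

\bibitem[DFHH]{TMF} C.L.~Douglas, J.~Francis, A.G.~Henriques and M.A.~Hill (eds.), \emph{Topological modular forms}, Math. Surveys Monogr. \textbf{201}, Amer. Math. Soc., 2014.

\bibitem[Fri]{Fr} E.M.~Friedlander, \emph{The infinite loop Adams conjecture via classification theorems for $\mathcal{F}$-spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980).

\bibitem[HL]{HL} M.J.~Hopkins and T.~Lawson, \emph{Strictly commutative complex orientation theory}, Math. Z. \textbf{290} (2018).

\bibitem[JN]{JN} N.~Johnson and J.~Noel, \emph{For complex orientations preserving power operations, $p$-typicality is atypical}, Topology Appl. \textbf{157} (2010).

\bibitem[KL]{KL} D.S.~Kubert and S.~Lang, \emph{Modular units}, Springer, 1981.

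\bibitem[NS]{NS} N.~Naumann and J.~Sprang, \emph{Simultaneous Kummer congruences and $\mathbb{E}_\infty$-orientations of KO and tmf}, arXiv preprint (2014).

\bibitem[Sen]{Senger} A.~Senger, \emph{Obstruction theory and the level $n$ elliptic genus}, Compos. Math. \textbf{159} (2023).

\bibitem[Sil]{Sil} J.H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[Zhu]{Zhu} Y.~Zhu, \emph{Norm coherence for descent of level structures on formal deformations}, J. Pure Appl. Algebra \textbf{224} (2020).

\end{thebibliography}
\end{document}
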